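\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tV}{\widetilde V}
\newcommand{\half}{\tfrac12}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Hidden symmetries of the biased Dicke model]
{Hidden symmetries of the biased Dicke model: the classification for $N$ qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

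\begin{document}

\begin{abstract}
The asymmetric quantum Rabi model has no visible symmetry, yet it commutes with a differential-reflection operator whenever its bias is half an integer. For its $N$-qubit version, the biased Dicke model, Lu, Li, Mangazeev and Batchelor found such operators at special biases. This left the problem of deciding which biases admit a hidden symmetry, and whether the model has other conserved quantities.

We determine all conserved quantities of finite order, for every $N$, all biases, and all nonzero values of the coupling and the level splitting. For $N\geq2$, a generalized parity exists only when the biases are symmetric about zero or equal to $(\pm\frac12,0,\dots,0)$. The classification also reveals a symmetry of a different kind, which embeds the whole spectrum of the unbiased Dicke model in that of a biased model with two more qubits.
\end{abstract}

\maketitle

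\section{Introduction}

The Dicke model \cite{D54} describes $N$ two-level systems, or qubits, coupled to one harmonic oscillator. Its Hamiltonian is a second-order differential operator with matrix coefficients, and it commutes with a parity operator. A bias on the qubits destroys this parity.

For $N=1$ the biased model is the asymmetric quantum Rabi model. D.~Braak \cite{B11} observed that its energy levels cross again when the bias is half an integer. These crossings were studied in \cite{LB15} and \cite{W17}, and established in general in \cite{KRW21}. They pointed to a \emph{hidden symmetry}, which was found by V.~Mangazeev, M.~Batchelor and V.~Bazhanov \cite{MBB21}: at bias $\ell/2$, with $\ell\in\ZZ$, the Hamiltonian commutes with the product of the parity and a differential operator of order $|\ell|$. C.~Reyes-Bustos, D.~Braak and M.~Wakayama \cite{RBW21} proved the general properties of this operator. A closed formula for it was recently given by M.~Kollar and A.~Dutta \cite{KD26}; see also \cite{L26}, and \cite{RW26} for the commutant of the two-photon model.

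For several qubits much less is known. X.~Lu, Z.-M.~Li, V.~Mangazeev and M.~Batchelor \cite{LLMB21} constructed symmetry operators for general $N$ at special biases. On the other hand, level statistics indicate that the Dicke model is not integrable \cite{EB03}. Neither an ansatz of fixed order nor a numerical spectrum can exclude a symmetry of high order. To our knowledge, the following questions have remained open for $N\geq2$. Which biases admit a hidden symmetry? Does the infinite series of symmetries of the Rabi model persist? Are there conserved quantities of any other kind?

We answer these questions by finding all conserved quantities of finite order. Throughout, the oscillator is realized on $L^2(\RR)$ by
$$x=a^\dagger+a,\qquad p=a^\dagger-a=-2\partial_x,\qquad a^\dagger a=\tfrac14(x^2-p^2)-\half .$$

\begin{definition}\label{def-model}
Let $g,\Delta$ be nonzero real numbers and $\epsilon=(\epsilon_1,\dots,\epsilon_N)\in\RR^N$. The \emph{biased Dicke Hamiltonian} is
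$$H_\epsilon=a^\dagger a+\sum_{i=1}^N\big(g\,x\,\sigma_i^z+\Delta\,\sigma_i^x+\epsilon_i\,\sigma_i^z\big),$$
where $\sigma_i^x,\sigma_i^y,\sigma_i^z$ are the Pauli matrices of the $i$-th factor of $(\CC^2)^{\otimes N}$. The parity is $(\Pi\psi)(x)=\sigma_1^x\cdots\sigma_N^x\,\psi(-x)$.

A \emph{conserved quantity} is an operator $Q+\Pi Q'$ commuting with $H_\epsilon$, where $Q$ and $Q'$ are matrix differential operators of any finite order with smooth coefficients. A \emph{generalized parity} is a conserved quantity $\Pi Q'$ whose kernel in the Schwartz space is finite-dimensional.
\end{definition}

\begin{remark}
Many papers exchange $\sigma^x$ and $\sigma^z$, which is a constant change of basis. The condition on the kernel discards operators that vanish on a whole part of the model.
\end{remark}

\begin{thm}\label{main-parity}
Let $g\Delta\neq0$.
\begin{enumerate}
\item[i)] $H_\epsilon$ has a generalized parity if and only if one of the following holds:
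\begin{enumerate}
\item[(a)] $-\epsilon$ is a permutation of $\epsilon$;
\item[(b)] $N=1$ and $2\epsilon_1\in\ZZ$;
\item[(c)] $\epsilon$ is a permutation of $(\pm\frac12,0,\dots,0)$.
\end{enumerate}
\item[ii)] Let all the biases be equal, and let $H$ be the restriction of $H_\epsilon$ to a multiplet of total spin $s\geq1$. The conserved quantities of $H$ are the polynomials in $H$ if the bias is nonzero, and the polynomials in $H$ and $\Pi$ if it is zero.
\end{enumerate}
\end{thm}

This follows from a complete classification, which we state in terms of the irreducible pieces of the model. Put
$$\gamma=2g,\qquad \kappa=\Delta/\gamma .$$
Let $[s]_\ell$ be the representation of spin $s$, marked with a label $\ell\in\RR$, and let $S_\ell^\pm,S_\ell^z$ be its spin operators. A \emph{sector} is a product $V=\bigotimes_\ell\,[s_\ell]_\ell$ over distinct labels, with $s_\ell=0$ for all but finitely many $\ell$. Its Hamiltonian is
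\begin{equation}\label{HV}
H_V=a^\dagger a+\sum_\ell\big((\gamma x+\ell)S^z_\ell+\Delta(S_\ell^++S_\ell^-)\big).
\end{equation}
If $n_\ell$ qubits have bias $\ell/2$, then $H_\epsilon$ is a direct sum of copies of the operators $H_V$ with $s_\ell\in\{n_\ell/2,\,n_\ell/2-1,\dots\}$.

For two sectors, let $\mathcal D(V,\tV)$ be the space of differential operators $Q$ with smooth coefficients in $\Hom(V,\tV)$ such that $QH_V=H_{\tV}Q$. We call them \emph{Darboux operators}. Since $\Pi H_\epsilon\Pi=H_{-\epsilon}$ and differential operators are local, $Q+\Pi Q'$ is conserved if and only if
\begin{equation}\label{split}
QH_\epsilon=H_\epsilon Q\qquad\text{and}\qquad Q'H_\epsilon=H_{-\epsilon}Q'.
\end{equation}
Thus $Q$ and $Q'$ are arbitrary block matrices of Darboux operators between sectors, and the next theorem lists every conserved quantity.

\begin{thm}\label{main-class}
Let $g\Delta\ne0$, and write $W_s=[\half]_1\otimes[\half]_{-1}\otimes[s]_0$ for $s\geq0$. For the pairs in the following table, $\mathcal D(V,\tV)$ is a free right $\CC[H_V]$-module with the indicated basis. For every other pair it is zero.
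\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
$V$ & $\tV$ & basis\\ \hline
any sector not of the form $W_s$ & $V$ & $I$\\ \hline
$[\half]_\ell$, \ $\ell\in\ZZ$, $|\ell|\geq2$ & $[\half]_{-\ell}$ & $Q_\ell$\\ \hline
$[\half]_1\otimes[s]_0$ & $[\half]_{-1}\otimes[s]_0$ & $R_s$\\ \hline
$[\half]_{-1}\otimes[s]_0$ & $[\half]_{1}\otimes[s]_0$ & $R_s^*$\\ \hline
$[s]_0$ & $W_s$ & $\Phi_s$\\ \hline
$W_s$ & $[s]_0$ & $\Phi_s^*$\\ \hline
$W_s$ & $W_s$ & $I,\ \Phi_s\Phi_s^*$\\ \hline
\end{tabular}
\end{center}
Here $Q_\ell$ is the operator of the Rabi model, and $R_s$, $\Phi_s$ are the first-order operators \eqref{Rs} and \eqref{Phis}.
\end{thm}

The operators $Q_\ell$ are due to \cite{MBB21} and \cite{RBW21}, and $R_s$ is the symmetry of \cite{LLMB21} written sector by sector. The contribution of this paper is the completeness of the list, together with the operators $\Phi_s$, which we have not found in the literature. The closest result known to us concerns eigenstates with at most one photon in two-qubit models \cite{LTP23}.

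\smallskip

The strategy comes from the work of I.~Bono Parisi and I.~Pacharoni \cite{BP24} on the Matrix Bochner Problem. They start from a direct sum of inequivalent classical weights, such as Hermite weights with different centers, and show that inequivalence forces the relevant operators to be diagonal. They then couple the summands. A bound on degrees, applied across the coupling, makes the leading coefficient scalar, and subtracting powers of a second-order operator gives the whole algebra.

For $\Delta=0$ the operator \eqref{HV} is also a direct sum of Hermite operators with shifted centers, and $\Delta$ couples them. There are two new difficulties: the centers are repeated, and we have no polynomial change of frame that removes the coupling. So only the top-degree part of a Darboux operator is block diagonal (Proposition \ref{diag}). We follow the coupling through three further degrees, and obtain algebraic conditions on the leading coefficient that do not depend on the order (Propositions \ref{first} and \ref{second}). These conditions are solved in Theorem \ref{leading}. In Section \ref{sect-sol} we construct the surviving operators and finish by induction on the order.

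\smallskip

The infinite series of hidden symmetries is therefore a one-qubit phenomenon. Our results concern operators of finite order, which include all polynomials in $a$, $a^\dagger$, $\Pi$ and the Pauli matrices. They do not exclude isolated level crossings at other biases.

\section{Preliminaries}

We fix two sectors $V$ and $\tV$, and use the same symbols for the spin operators on both. Let $\Lambda=-\Lambda$ be a finite set containing $0$ and all the labels that carry a nonzero spin in $V$ or $\tV$.

\subsection{Spin operators}\label{sec-spin}
Our conventions are $S^\pm=S^x\pm iS^y$, $[S^z,S^\pm]=\pm S^\pm$ and $[S^+,S^-]=2S^z$. For $b\in\{+,-,z\}$ and $n\geq0$ put $L_n^b=\sum_\ell\ell^nS_\ell^b$, with $0^0=1$. On $\Hom(V,\tV)$ we define
$$e_n=\ad L_n^+,\qquad f_n=\ad L_n^-,\qquad h_n=\ad L_n^z,\qquad \Gamma X=\gamma(L_0^zX+XL_0^z),$$
where $(\ad L)X=LX-XL$. Then
$$[h_n,e_k]=e_{n+k},\qquad [h_n,f_k]=-f_{n+k},\qquad [e_n,f_k]=2h_{n+k}.$$
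The $e_n$ commute with each other, and so do $\Gamma$ and the $h_n$.

The words \emph{weight}, \emph{spin} and \emph{invariant} refer to the action of $e_0,f_0,h_0$, unless we say otherwise. We write $X^d$ for the component of $X\in\Hom(V,\tV)$ of weight $d$. Let
$$w=\exp\big(\tfrac{i\pi}{2}(e_0+f_0)\big).$$
Conjugation by $w$ exchanges $e_n$ with $f_n$, and changes the signs of $h_n$ and $\Gamma$. On a vector of weight zero and spin $j$, the operator $w$ acts as $(-1)^j$. If the weight zero occurs in $\Hom(V,\tV)$, then all weights are integers and $w^2=1$.

A \emph{vector operator} from $[j]$ to $[j']$ is a triple $D=(D^+,D^-,D^z)$ of linear maps such that $S^b\mapsto D^b$ is $\sltwo$-equivariant. In particular $S^+D^+=D^+S^+$. We use the following part of the Wigner--Eckart theorem. If $D\neq0$, then $|j-j'|\leq1$. Moreover, $D$ is a multiple of $S$ if $j'=j$, the map $D^+$ is injective if $j'=j+1$, and it is surjective if $j'=j-1$.

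\subsection{Darboux operators and their symbols}
Every $Q=\sum_jQ_j(x)\partial_x^j\in\mathcal D(V,\tV)$ has polynomial coefficients. Indeed, both Hamiltonians are $-\partial_x^2$ plus a matrix polynomial. The coefficient of $\partial_x^{j+1}$ in $H_{\tV}Q-QH_V$ expresses $Q_j'$ in terms of the $Q_i$ with $i>j$, and descending induction applies. The formal adjoint $Q^*$ belongs to $\mathcal D(\tV,V)$.

We identify $Q$ with its Weyl symbol, a polynomial in commuting variables $x,p$. Multiplication by the operator $x$ on the left or on the right acts on symbols as $x+\partial_p$ or $x-\partial_p$. For the operator $p$ the actions are $p-\partial_x$ and $p+\partial_x$. Hence $Q\in\mathcal D(V,\tV)$ if and only if
\begin{equation}\label{symbol}
\big(p\,\partial_x+x\,\partial_p+\Gamma\partial_p+h_1+\gamma x\,h_0+\Delta(e_0+f_0)\big)Q=0 .
\end{equation}

\subsection{The case of one qubit}
The following is the only result on the Rabi model that we use.

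\begin{prop}[\cite{MBB21}, \cite{RBW21}; see also \cite{KD26}]\label{rabi}
Let $N=1$ and $\ell\in\ZZ$. There is a nonzero $2\times2$ matrix $Q$, with entries polynomial in $a$ and $a^\dagger$, such that $QH_{\ell/2}=H_{-\ell/2}Q$.
\end{prop}

We denote by $Q_\ell$ such an operator of least order.

\section{Fundamental properties of the leading coefficient}

In this section $Q\in\mathcal D(V,\tV)$ is nonzero and $m$ is the total degree of its symbol. We put $x=\rho\sinh t$ and $p=\rho\cosh t$, and write
$$Q=\sum_{k\geq0}\rho^{m-k}q_k(t).$$
Each $q_k$ is a polynomial in $e^{\pm t}$, and
\begin{equation}\label{qper}
q_k(t+i\pi)=(-1)^{m-k}q_k(t).
\end{equation}
We have $p\partial_x+x\partial_p=\partial_t$ and $\partial_p=\cosh t\,\partial_\rho-\rho^{-1}\sinh t\,\partial_t$. So \eqref{symbol} says that, for all $k\geq-1$,
\begin{multline}\label{qrec}
\gamma\sinh t\;h_0q_{k+1}+\dot q_k+h_1q_k+\Delta(e_0+f_0)q_k\\
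+\Gamma\big((m-k+1)\cosh t\;q_{k-1}-\sinh t\;\dot q_{k-1}\big)=0,
\end{multline}
where terms with a negative index are zero.

Our first statement is the counterpart of \cite[Proposition 3.1]{BP24}.

\begin{prop}\label{diag}
We have $q_0(t)=e^{-th_1}C$, where $C$ is the coefficient of $p^m$ in $Q$. Moreover $C\neq0$, $h_0C=0$ and $e^{i\pi h_1}C=(-1)^mC$.
\end{prop}

\begin{proof}
The case $k=-1$ of \eqref{qrec} gives $h_0q_0=0$. The weight zero part of the case $k=0$ is then $\dot q_0+h_1q_0=0$. Since $q_0\neq0$, we get $C=q_0(0)\neq0$. The last assertion is \eqref{qper}.
\end{proof}

Thus $m$ is also the order of $Q$. We call $C$ the \emph{leading coefficient} of $Q$. Those of $-4H_V$, $Q^*$, $Q^*Q$ and $QQ^*$ are $I$, $\pm C^*$, $\pm C^*C$ and $\pm CC^*$, respectively.

Next we remove the order from the recursion, by formally dividing $Q$ by $(-4H_V)^{m/2}$. We put
$$E=e^{th_1}e_0e^{-th_1}=\sum_{n\ge0}\frac{t^n}{n!}e_n,\qquad F=e^{th_1}f_0e^{-th_1}=\sum_{n\ge0}\frac{(-t)^n}{n!}f_n,$$
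$$P_k=\Gamma\big(-k\cosh t-\sinh t\;\partial_t+\sinh t\;h_1\big),\qquad \Theta=(-1)^me^{i\pi h_1}.$$
Observe that $[E,F]=2h_0$, $\Theta C=C$ and $w\Theta w^{-1}=\Theta^{-1}$, and that $\Theta$ commutes with $\Gamma$ and the $h_n$.

\begin{lemma}\label{normal}
There are entire functions $u_k(t)$, $k\geq0$, with values in $\Hom(V,\tV)$, such that $u_0=C$ and, with $u_{-1}=0$,
\begin{gather}
\gamma\sinh t\;h_0u_{k+1}+\Delta(E+F)u_k+\dot u_k+P_{k-1}u_{k-1}=0,\label{urec}\\
u_k(t+i\pi)=(-1)^k\,\Theta\,u_k(t).\label{uper}
\end{gather}
\end{lemma}

\begin{proof}
For an integer $j\geq0$, let $q_{k,j}$ be the functions $q_k$ attached to the Darboux operator $Q(-4H_V)^j$, which has degree $m+2j$. Right multiplication by $-4H_V$ acts on symbols as multiplication by $\rho^2$, plus terms that raise the degree by at most one. Therefore $q_{k,j+1}-q_{k,j}$ is a linear expression in the $q_{i,j}$ with $i<k$ and their derivatives, with coefficients polynomial in $j$ and $e^{\pm t}$. By induction on $k$, each $q_{k,j}$ is a polynomial in $j$ and $e^{\pm t}$, and $q_{0,j}=q_0$.

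These polynomials satisfy \eqref{qper}, and they satisfy \eqref{qrec} with $m+2j$ in place of $m$. Both are polynomial identities in $j$, so they hold at $j=-m/2$. We take $u_k=e^{th_1}q_{k,-m/2}$.
\end{proof}

The components of $u_{k+1}$ of nonzero weight are obtained from \eqref{urec} by dividing by $\sinh t$. Our conditions on $C$ come from the absence of poles, combined with \eqref{uper}.

We define the \emph{class} of a label $\ell\in\Lambda$ to be $r=|\ell|$ if $\ell\in\ZZ$, and $r=\ell$ otherwise. For each class $r$ put
$$J_r^b=\sum_{\ell\text{ of class }r}S_\ell^b,\qquad M_r^b=\sum_{\ell\text{ of class }r}\ell\,S_\ell^b .$$
The $J_r^b$ define an action of $\g=\bigoplus_r\sltwo$ on $V$, $\tV$ and $\Hom(V,\tV)$. For even $n$, the operators $e_n,f_n,h_n$ belong to this action.

\begin{prop}\label{first}
The leading coefficient $C$ commutes with $\g$, and
\begin{equation}\label{theta}
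\Theta=\exp\Big(i\pi\sum_rr\,\ad J_r^z\Big).
\end{equation}
Put $Y=\Gamma h_1C$. There is an invariant element $B$ such that
\begin{equation}\label{BY}
(1+\Theta)B=-2Y,
\end{equation}
and the only components of $u_1$ are
\begin{equation}\label{u1}
u_1^{1}=-\kappa\frac{EC}{\sinh t},\qquad u_1^{-1}=\kappa\frac{FC}{\sinh t},\qquad u_1^0=B+(1-\cosh t)Y .
\end{equation}
\end{prop}

\begin{proof}
Equation \eqref{urec} with $k=0$ gives the components of $u_1$ of nonzero weight. As they are entire, we have $e_0C=f_0C=0$ and $E(i\pi)C=0$. In particular $C$ is invariant.

Since $[E,F]C=0$, the weight zero part of \eqref{urec} with $k=1$ is $\dot u_1^0=-\sinh t\;Y$. This gives \eqref{u1} with $B=u_1^0(0)$. We have $\Theta Y=Y$, so \eqref{uper} yields
$$\Theta(B+Y)=-(B+Y),$$
which is \eqref{BY}.

The weight one part of the same equation, at $t=0$, is $\Delta e_0B=\frac\kappa2e_2C$. Because $e_2C=-e_0h_2C$, the element $B+\frac1{2\gamma}h_2C$ is killed by $e_0$. It has weight zero, so it is invariant. Now $w$ fixes this element and $Y$, and changes the sign of $h_2C$. Hence
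$$(1-w)(B+Y)=-\gamma^{-1}h_2C .$$
The left side lies in the $(-1)$-eigenspace of $\Theta$, which is stable under $w$. The right side is fixed by $\Theta$. Therefore $h_2C=0$, and $B$ is invariant.

Consider the annihilator of $C$ in $\bigoplus_{\ell\in\Lambda}\sltwo=\sltwo\otimes\CC^\Lambda$. It is a Lie subalgebra containing $\sltwo\otimes1$, so it equals $\sltwo\otimes\mathcal R$ for a unital algebra $\mathcal R$ of functions on $\Lambda$. The equations $h_2C=0$ and $E(i\pi)C=0$ say that $\mathcal R$ contains the functions $\ell^2$ and $e^{i\pi\ell}$. Their joint level sets are exactly the classes. Thus $\mathcal R$ contains the indicator function of each class, and $C$ commutes with $\g$.

Finally, $M_r^z-rJ_r^z$ equals $-2rS_{-r}^z$ if $r$ is a positive integer, and zero otherwise. In both cases $\exp(i\pi(M_r^z-rJ_r^z))=\pm I$ on each sector. So \eqref{theta} holds up to a sign, and $\Theta C=C$ fixes the sign.
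\end{proof}

\begin{remark}\label{constant}
If $h_1C=0$, then $\mathcal R$ contains the function $\ell$, so $\mathcal R=\CC^\Lambda$. By Schur's lemma, $V=\tV$ and $C$ is scalar. This applies in particular when $m=0$.
\end{remark}

The next two degrees give three more conditions.

\begin{prop}\label{second}
There is an element $K$ of weight zero, with $wK=-K$ and $\Theta K=K$, for which the elements
\begin{align*}
T_0&=\half e_2B-\half e_0Y-\Gamma e_1C-\gamma e_0K,\\
T_2&=\tfrac18(e_4-2e_2)B-\tfrac34e_2Y+\tfrac18e_0Y-\half\Gamma e_3C-\tfrac\gamma2e_2K
\end{align*}
have the following properties:
\begin{enumerate}
\item[i)] $T_0=0$;
\item[ii)] $T_2-\frac23\Gamma(e_3-e_1)C$ has no component of spin one.
\end{enumerate}
Furthermore,
\begin{enumerate}
\item[iii)] $(L_1^+)^2C=C(L_1^+)^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the involution $(\iota u)(t)=w\,u(-t)$. It commutes with $\sinh t\;h_0$ and with $E+F$, and it anticommutes with $\partial_t$ and $P_k$. It also preserves condition \eqref{uper}. Write $u_k=\alpha_k+\beta_k$, with $\iota\alpha_k=\alpha_k$ and $\iota\beta_k=-\beta_k$. Then \eqref{urec} splits into
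\begin{align*}
\gamma\sinh t\;h_0\alpha_{k+1}+\Delta(E+F)\alpha_k+\dot\beta_k+P_{k-1}\beta_{k-1}&=0,\tag{$\mathrm A_k$}\\
\gamma\sinh t\;h_0\beta_{k+1}+\Delta(E+F)\beta_k+\dot\alpha_k+P_{k-1}\alpha_{k-1}&=0.\tag{$\mathrm B_k$}
\end{align*}
By Proposition \ref{first} we have $\beta_0=\beta_1=0$. Recall that superscripts on $u_k$, $\alpha_k$ and $\beta_k$ denote weights.

By $(\mathrm A_1)$ and $(\mathrm B_1)$, the weights of $\alpha_2$ and $\beta_2$ are at most $2$ and $1$ in absolute value, respectively, and
$$\alpha_2^1=-\kappa\frac{Eu_1^0}{\sinh t},\quad \alpha_2^{-1}=\kappa\frac{Fu_1^0}{\sinh t},\quad \alpha_2^2=\frac{\kappa^2E^2C}{2\sinh^2t},\quad \beta_2^1=-\frac{\dot u_1^1}{\gamma\sinh t}.$$
Since $[E,F]u_1^0=0$, the weight zero part of $(\mathrm A_2)$ shows that $K=\beta_2^0$ is constant. It satisfies $wK=-K$, and $\Theta K=K$ by \eqref{uper}. From $(\mathrm A_2)$ and $(\mathrm B_2)$ we also obtain
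\begin{equation}\label{third}
\alpha_3^2=\frac{\kappa^2E^2u_1^0}{2\sinh^2t},\qquad \beta_3^3=0,\qquad
\gamma\sinh t\;\beta_3^1=-\dot\alpha_2^1-P_1u_1^1-\Delta EK .
\end{equation}

We expand at $t=0$, using $e_0B=0$ and $e_nC=0$ for even $n$:
\begin{align*}
-u_1^1/\kappa&=e_1C+\tfrac{t^2}6(e_3-e_1)C+O(t^4),\\
-P_1u_1^1/\kappa&=-\Gamma e_1C+t\,\Gamma h_1e_1C-\tfrac{t^2}2\Gamma e_3C+O(t^3),\\
-\alpha_2^1/\kappa&=\frac{EB}{\sinh t}-\tanh(t/2)\,EY\\
&=e_1B+\tfrac t2(e_2B-e_0Y)+t^2\big(\tfrac16(e_3-e_1)B-\half e_1Y\big)\\
&\qquad+t^3\big(\tfrac1{24}(e_4-2e_2)B-\tfrac14e_2Y+\tfrac1{24}e_0Y\big)+O(t^4).
\end{align*}
The last equation of \eqref{third} becomes
$$(\gamma/\kappa)\sinh t\;\beta_3^1=T_0+tT_1+t^2T_2+O(t^3),$$
where
$$T_1=\tfrac13(e_3-e_1)B-e_1Y+\Gamma h_1e_1C-\gamma e_1K .$$
This proves i), and gives $\beta_3^1(0)=\kappa T_1/\gamma$ and $\dot\beta_3^1(0)=\kappa T_2/\gamma$.

At $t=0$, the weight one part of $(\mathrm A_3)$ is
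$$\Delta\big(e_0\alpha_3^0(0)+f_0\alpha_3^2(0)\big)+\dot\beta_3^1(0)-2\Gamma\beta_2^1(0)=0 .$$
The element $\alpha_3^0(0)$ has weight zero and is fixed by $w$, so it has no component of spin one. Neither has $\alpha_3^2(0)$, whose weight is two. As $\beta_2^1(0)=\frac{\kappa}{3\gamma}(e_3-e_1)C$, we obtain ii).

At $t=0$, the weight two part of $(\mathrm B_3)$ is
$$\Delta e_0\beta_3^1(0)+\dot\alpha_3^2(0)-2\Gamma\alpha_2^2(0)=0 .$$
We have $E^2C=t^2e_1^2C+O(t^4)$. The series $E^2u_1^0$ is $O(t^2)$, and its coefficient of $t^3$ is $e_1e_2B-e_0e_1Y$. After division by $\kappa^2$, the equation reads
$$e_0T_1+\half(e_1e_2B-e_0e_1Y)-\Gamma e_1^2C=0 .$$
Subtract $e_1T_0=0$, and use $Y=\Gamma h_1C$ and $h_1e_1C=e_1h_1C$. The terms with $B$ and $K$ disappear, leaving
$$-e_0[e_1,\Gamma]h_1C+[e_1,\Gamma]e_1C=0 .$$
The operator $[e_1,\Gamma]$ is $X\mapsto-\gamma(L_1^+X+XL_1^+)$, and it commutes with $e_0$. Since $e_0h_1C=-e_1C$, we get $[e_1,\Gamma]e_1C=0$. This is iii).
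\end{proof}

We now interpret these conditions. Write $V=\bigotimes_rV^{(r)}$, where $V^{(r)}=[s_r]_r\otimes[s_{-r}]_{-r}$ if $r$ is a positive integer, and $V^{(r)}=[s_r]_r$ otherwise. By the Clebsch--Gordan rule, $V$ is a sum without multiplicities of irreducible $\g$-modules $V_\jj$, indexed by their spins $\jj=(j_r)$. For a positive integer $r$, the spin $j_r$ runs from $|s_r-s_{-r}|$ to $s_r+s_{-r}$. The map $C$ either vanishes on $V_\jj$ or sends it isomorphically onto $\tV_\jj$.

A \emph{block} of an operator is its component between two such summands. The vector operator $M_r$ changes only $j_r$, and by at most one. For a positive integer $r$ it has two further properties.
\begin{enumerate}
\item[(M1)] Its block from $j_r$ to $j_r\pm1$ is nonzero whenever both values occur. Otherwise $V^{(r)}$ would have a nonzero proper subspace stable under $J_r$ and $M_r$, hence under $S_r$ and $S_{-r}$.
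\item[(M2)] Its block from $j_r>0$ to $j_r$ is $\dfrac{r\chi_r}{j_r(j_r+1)}J_r$, where $\chi_r=s_r(s_r+1)-s_{-r}(s_{-r}+1)$. This follows from $\sum_{b=x,y,z}J_r^bM_r^b=r\chi_r$.
\end{enumerate}
We write $\widetilde\chi_r$ for the corresponding number of $\tV$. Put
$$D_r^b=M_r^bC-CM_r^b .$$
This is a vector operator for the class $r$, and it commutes with the other classes. It vanishes unless $r$ is a positive integer. We have $h_1C=\sum_rD_r^z$ and $e_1C=\sum_rD_r^+$.

In $\sltwo\otimes\sltwo$ we abbreviate $S^b\otimes S^{b'}$ to $(bb')$, and put
$$\Omega=(zz)+\half(+-)+\half(-+),\qquad \Xi=(+-)-(-+),\qquad Z=(+z)-(z+).$$
The invariants are spanned by $\Omega$. The vectors of weight zero with $w=-1$ are spanned by $\Xi$. Moreover,
\begin{equation}\label{tensor}
\begin{aligned}
(\ad S^+\otimes1)\,\Omega&=-Z, & (1\otimes\ad S^+)\,\Omega&=Z,\\
(\ad S^+\otimes1)\,\Xi&=-2(z+),\qquad & (1\otimes\ad S^+)\,\Xi&=2(+z).
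\end{aligned}
\end{equation}

\begin{cor}\label{blocks}
Let $r$ be a class that is a positive integer.
\begin{enumerate}
\item[i)] A nonzero block of $D_r$ takes $j_r$ from $\half$ to $\half$, from $0$ to $1$, or from $1$ to $0$. In the last two cases we call it a \emph{jump}.
\item[ii)] For a class $r'\neq r$, define linear maps $U,U'$ on $\sltwo\otimes\sltwo$ by $U(bb')=D_r^bJ_{r'}^{b'}$ and $U'(bb')=J_r^bD_{r'}^{b'}$. If $r-r'$ is an odd integer, then
$$(r^2-r'^2)(U+U')=U-U'.$$
Otherwise $U+U'=0$.
\item[iii)] On a jump of $D_r$ we have $j_{r'}=0$ for every $r'\ne r$, except possibly when $(r,r')=(1,0)$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $Y=2\gamma\sum_{r,r'}J_{r'}^zD_r^z$. By \eqref{theta}, the projections onto the $\g$-isotypic components of $\Hom(V,\tV)$ commute with $\Theta$. They also commute with $w$, $e_0$ and $e_2$.

i) Project \eqref{BY} onto the subspace where all classes other than $r$ act trivially. The projection of $B$ is $\g$-invariant. That of $Y$ is $2\gamma J_r^zD_r^z$ plus $\g$-invariant terms. So $J_r^zD_r^z$ is invariant, and applying $e_0^2$ gives
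$$J_r^+D_r^+=D_r^+J_r^+=0 .$$
Now use the facts on vector operators in Section \ref{sec-spin}. A nonzero block from $j$ to $j$ needs $j>0$ and $(J_r^+)^2=0$, so $j=\half$. A nonzero block between $j$ and $j+1$, in either direction, needs $J_r^+=0$ on $[j]$, so $j=0$.

ii) Project onto the isotypic component where $r$ and $r'$ have spin one and the other classes have spin zero. The projections of $Y$, $\Gamma e_1C$, $B$ and $K$ are
$$2\gamma(U+U')(zz),\qquad 2\gamma\big(U(+z)+U'(z+)\big),\qquad \widehat B(\Omega),\qquad \widehat K(\Xi),$$
for some $\g$-equivariant maps $\widehat B$ and $\widehat K$. The operator $\Theta$ fixes $(zz)$ and multiplies $(\pm\mp)$ by $e^{\pm i\pi(r-r')}$. Hence \eqref{BY} gives
$$\widehat B=-2\gamma(U+U'),\qquad (1+e^{i\pi(r-r')})\widehat B=0 .$$
This settles the case where $r-r'$ is not an odd integer. If it is odd, then $\Theta K=K$ forces $\widehat K=0$. By \eqref{tensor}, the projection of $T_0$ is then
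$$\gamma\big((r^2-r'^2)(U+U')-(U-U')\big)(Z).$$
It vanishes by Proposition \ref{second}. An equivariant map on an irreducible module that kills a nonzero vector is zero, which proves ii).

iii) The operators $U'(bb')$ preserve $j_r$, so their blocks along a jump are zero. If $j_{r'}\neq0$, the block of $U$ is nonzero. By ii), $r'$ is then an integer and $r^2-r'^2=1$, so $(r,r')=(1,0)$.
\end{proof}

Some pairs of qubits pass all the tests of Corollary \ref{blocks}. They are treated by Proposition \ref{second} ii).

\begin{lemma}\label{two}
Let $\ell_1\neq\ell_2$ be integers. Identify both $V=[\half]_{\ell_1}\otimes[\half]_{\ell_2}$ and $\tV=[\half]_{-\ell_1}\otimes[\half]_{-\ell_2}$ with $\CC^2\otimes\CC^2$, keeping the factors in this order. If $C=I$, then $\ell_1,\ell_2\in\{0,1,-1\}$.
\end{lemma}

\begin{proof}
Put $d_n=\ell_1^n-\ell_2^n$, $\mu=\ell_1+\ell_2$ and $\nu=\ell_1^2+\ell_2^2$. Then
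$$d_2=\mu d_1,\qquad d_4=\mu\nu d_1,\qquad 2d_3=(\mu^2+\nu)d_1 .$$
We project $\Hom(V,\tV)=(\CC\oplus\sltwo)^{\otimes2}$ onto $\sltwo\otimes\sltwo$. For even $n$,
$$e_n=\ell_1^n\ad S^+\otimes1+\ell_2^n\,1\otimes\ad S^+$$
commutes with this projection. For odd $n$ we have $e_nC=-2(\ell_1^nS^+\otimes I+\ell_2^nI\otimes S^+)$, and there is a similar formula for $h_1C$. Thus $\Gamma e_nC$ projects to $-4\gamma(\ell_1^n(+z)+\ell_2^n(z+))$, and $Y$ projects to $-4\gamma\mu\,(zz)$. By \eqref{theta} and \eqref{BY}, $B$ projects to $4\gamma\mu\,\Omega$. Finally, $K$ projects to $k\,\Xi$ for some $k\in\CC$.

For $X$ of weight one, let $\zeta(X)$ be the coefficient of $(+z)$ minus that of $(z+)$. It vanishes if $X$ has no component of spin one. By \eqref{tensor}, for even $n$,
$$\zeta(e_nB)=-8\gamma\mu d_n,\qquad \zeta(e_nY)=4\gamma\mu d_n,\qquad \zeta(e_nK)=2k(\ell_1^n+\ell_2^n),$$
while $\zeta(\Gamma e_nC)=-4\gamma d_n$ for odd $n$. The equation $\zeta(T_0)=0$ gives $k=(1-\mu^2)d_1$. Consequently
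$$\zeta(T_2)/\gamma=-\mu(d_4-2d_2)-3\mu d_2+2d_3-k\nu=2d_3-(\mu^2+\nu)d_1=0 .$$
Proposition \ref{second} ii) now gives $d_3=d_1$, that is, $\ell_1^2+\ell_1\ell_2+\ell_2^2=1$. All integer solutions of this equation lie in $\{0,\pm1\}^2$.
\end{proof}

We can now determine the leading coefficient.

\begin{thm}\label{leading}
If $\mathcal D(V,\tV)\neq0$, then $(V,\tV)$ is one of the pairs in Theorem \ref{main-class}. For $V=\tV=W_s$, every leading coefficient is a linear combination of $I$ and the projection onto the singlet of the two biased qubits. For each of the other pairs, the leading coefficient is unique up to a scalar.
\end{thm}

\begin{proof}
In the first two cases below we assume that $V$ and $\tV$ are isomorphic $\g$-modules. Then $\tV^{(r)}$ differs from $V^{(r)}$ at most by the exchange of $s_r$ and $s_{-r}$, for $r$ a positive integer.

\smallskip
\emph{Case 1: isomorphic $\g$-modules, and some $D_r$ has a jump.}
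Let $\one_r$ denote the $r$-th unit vector. Replacing $Q$ by $Q^*$ if necessary, we may assume that the jump goes from $\jj$, with $j_r=0$, to $\jj+\one_r$. In particular $s_r=s_{-r}\geq\half$.

Separate Proposition \ref{second} iii) according to the weights of $\g$. We find that $C$ commutes with $M_{r'}^+M_r^+$ for every class $r'$, including $r'=r$. Equivalently,
\begin{equation}\label{MD}
M_{r'}^+D_r^++D_{r'}^+M_r^+=0 .
\end{equation}
Suppose that $r'$ is a positive integer and that $\jj+\one_r+\one_{r'}$ occurs. Consider the block of \eqref{MD} from $\jj$ to this index. Both terms pass through $\jj+\one_r$. The first is a product of two injective maps, by (M1) and Section \ref{sec-spin}. The second vanishes, by Corollary \ref{blocks} i) if $r'=r$, and by Corollary \ref{blocks} iii) applied to $D_{r'}$ if $r'\neq r$. This is a contradiction.

Taking $r'=r$ gives $s_r=s_{-r}=\half$. For the other classes, we combine this argument with Corollary \ref{blocks} iii). It follows that $V^{(r')}$ is trivial for all $r'\ne r$, except possibly for $(r,r')=(1,0)$. So $V=\tV$, and either $V=W_s$, or $V=[\half]_r\otimes[\half]_{-r}$ with $r\geq2$.

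In the latter case $C=c_1I+c_2\tau$, where $\tau$ exchanges the two qubits, and $c_2\neq0$ because $D_r\neq0$. The eigenvalues of $h_1$ in weight zero are $0$ and $\pm2r$, so $m$ is even by Proposition \ref{diag}. The operator
$$c_2^{-1}\tau\big(Q-c_1(-4H_V)^{m/2}\big)$$
then contradicts Lemma \ref{two} with $(\ell_1,\ell_2)=(r,-r)$. Hence $V=\tV=W_s$.

\smallskip
\emph{Case 2: isomorphic $\g$-modules, and there are no jumps.}
Now every $D_r$ preserves $\jj$. By (M1), if $C$ is nonzero on $V_\jj$, then it is nonzero on every $V_{\jj\pm\one_r}$ that occurs. So $C$ is invertible. By (M2),
$$D_r=\frac{r(\widetilde\chi_r-\chi_r)}{j_r(j_r+1)}J_rC\qquad\text{on }V_\jj,\text{ if }j_r>0 .$$
Call $r$ \emph{active} if $D_r\neq0$. If no class is active, then $V=\tV$ and $C$ is scalar, by Remark \ref{constant}.

Let $r$ be active. By Corollary \ref{blocks} i), the only positive value of $j_r$ is $\half$. Hence
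$$V^{(r)}=[\half]_{\lambda_r},\qquad \tV^{(r)}=[\half]_{-\lambda_r},\qquad D_r=-2\lambda_rJ_rC,$$
with $\lambda_r=\pm r$. For inactive classes we put $\lambda_r=0$, so that the last formula always holds.

Let $r'\neq r$ be a class with $V^{(r')}$ nontrivial. The maps $U$ and $U'$ are $\lambda_r$ and $\lambda_{r'}$ times the same nonzero map, and $|\lambda_r|\neq|\lambda_{r'}|$. By Corollary \ref{blocks} ii), $r-r'$ is an odd integer. If $r'$ is inactive, we also get $r^2-r'^2=1$, so $(r,r')=(1,0)$.

By parity, there are at most two active classes. If there are two, then all other classes are trivial, and $C$ is a multiple of the identity of $\CC^2\otimes\CC^2$. This contradicts Lemma \ref{two}, since one of the two classes is at least $2$. So exactly one class is active, and $(V,\tV)$ is in the second, third or fourth row of the table.

\smallskip
\emph{Case 3: $V$ and $\tV$ are not isomorphic $\g$-modules.}
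The map $C$ is not bijective. Passing to $Q^*$ if necessary, we may assume that it is not surjective. Then $QQ^*\in\mathcal D(\tV,\tV)$ has a singular leading coefficient, and the first two cases give $\tV=W_s$.

As $C$ commutes with $J_0$, the spin of label $0$ in $V$ is also $s$. Since $V\neq\tV$, the sector $V$ is not of the form $W_{s'}$. The first two cases, applied to $Q^*Q$, show that $C^*C$ is scalar. So $V$ is isomorphic to one of the two irreducible $\g$-submodules of $W_s$. This leaves $V=[s]_0$ and $V=[1]_{\pm1}\otimes[s]_0$.

In the second alternative $\chi_1=\pm2$ and $\widetilde\chi_1=0$. By (M2), $D_1$ has a nonzero block from $j_1=1$ to $j_1=1$, contradicting Corollary \ref{blocks} i). Hence $V=[s]_0$.

\smallskip
For the first row of the table, the statement on leading coefficients was proved in Case 2. For the other rows it follows from Schur's lemma, because $C$ commutes with $\g$.
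\end{proof}

\section{Conserved quantities of the biased Dicke model}\label{sect-sol}

It remains to construct the operators that Theorem \ref{leading} allows. One lemma produces both first-order families.

\begin{lemma}\label{construct}
Let $C,B\in\Hom(V,\tV)$ be invariant elements with
$$h_1^2C=C,\qquad h_1(e_1+f_1)C=0,\qquad h_1B=-\Gamma C .$$
Then $Q=pC-x\,h_1C-\kappa(e_1+f_1)C+B$ belongs to $\mathcal D(V,\tV)$.
\end{lemma}

\begin{proof}
The operator $\gamma xh_0+\Delta(e_0+f_0)=\gamma(xh_0+\kappa(e_0+f_0))$ kills $C$ and $B$, and commutes with $xh_1+\kappa(e_1+f_1)$. So it kills $Q$. The remaining terms of \eqref{symbol} add up to
$$x(C-h_1^2C)-\kappa h_1(e_1+f_1)C+\Gamma C+h_1B,$$
which is zero.
\end{proof}

Let $\omega\in\CC^2\otimes\CC^2$ be a singlet of norm one, and put $v_b=\sigma_1^b\omega=-\sigma_2^b\omega$ for $b=x,y,z$. The vectors $\omega,v_x,v_y,v_z$ are orthonormal. In this section, sums over $b$ run over $x,y,z$.

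\begin{prop}\label{operators}
For every $s\geq0$, the operators
\begin{align}
R_s&=p+x\sigma^z+2\kappa\sigma^x+\gamma\Big(I+2\sum_b\sigma^b\otimes S_0^b\Big),\label{Rs}\\
\Phi_s&=(p\,\omega-x\,v_z-2\kappa\,v_x)\otimes I-2\gamma\sum_bv_b\otimes S_0^b\label{Phis}
\end{align}
belong to $\mathcal D([\half]_1\otimes[s]_0,[\half]_{-1}\otimes[s]_0)$ and to $\mathcal D([s]_0,W_s)$, respectively.
\end{prop}

\begin{proof}
In both cases we apply Lemma \ref{construct}, taking for $B$ the term proportional to $\gamma$, which is invariant.

For $R_s$ take $C=I$. Here $h_1X=-\half(\sigma^zX+X\sigma^z)$. Hence $h_1C=-\sigma^z$ and $h_1^2C=C$. Also $(e_1+f_1)C=-2\sigma^x$, which is killed by $h_1$. Finally, $h_1B=-\gamma(\sigma^z+2S_0^z)=-\Gamma C$.

For $\Phi_s$ take $C=\omega\otimes I$. Here $h_1$ is left multiplication by $\half(\sigma_1^z-\sigma_2^z)$, which exchanges $\omega$ with $v_z$ and kills $v_x$ and $v_y$. Hence $h_1^2C=C$, and $(e_1+f_1)C=2v_x\otimes I$ is killed by $h_1$. Finally, $h_1B=-2\gamma\,\omega\otimes S_0^z=-\Gamma C$.
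\end{proof}

\begin{proof}[Proof of Theorem \ref{main-class}]
By Theorem \ref{leading}, $\mathcal D(V,\tV)=0$ for the pairs outside the table. By Propositions \ref{rabi} and \ref{operators}, the operators in the table exist.

Consider one of the first six rows, and let $G$ be the operator listed there. It has the least order $m_0$ among the nonzero elements of $\mathcal D(V,\tV)$; for the first-order operators this follows from Remark \ref{constant}. Let $Q\ne0$ have order $m$. Its leading coefficient is proportional to that of $G$, and so $m\equiv m_0\pmod 2$ by Proposition \ref{diag}. Subtracting a suitable multiple of $G\,H_V^{(m-m_0)/2}$ lowers the order. By induction, $Q\in G\,\CC[H_V]$. The module is free because $H_V$ has an invertible leading coefficient.

Let now $V=\tV=W_s$. The leading coefficient of $Q$ is $c_1I+c_2\,\omega\omega^*\otimes I$. This element involves only the eigenvalues $0,\pm2$ of $h_1$, so $m$ is even. If $m=0$, then $c_2=0$ by Remark \ref{constant}. If $m\geq2$, we lower the order by subtracting a linear combination of $H_V^{m/2}$ and $\Phi_s\Phi_s^*H_V^{m/2-1}$. Thus $I$ and $\Phi_s\Phi_s^*$ generate the module. They are free because their leading coefficients are linearly independent.
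\end{proof}

\begin{proof}[Proof of Theorem \ref{main-parity}]
i) Let $\Pi Q'$ be a generalized parity, and let $V$ be the sector of $H_\epsilon$ with $s_\ell=n_\ell/2$ for all $\ell$. The operator $Q'$ is nonzero on $V$-valued functions. By \eqref{split}, $\mathcal D(V,\tV)\ne0$ for some sector $\tV$ of $H_{-\epsilon}$.

If $\tV=V$, then $n_\ell\leq n_{-\ell}$ for all $\ell$, which gives (a). If $V$ is $[s]_0$ or $W_s$, we again have (a). The remaining rows of the table give (b) or (c).

Conversely, in case (a) we take for $Q'$ a permutation of the qubits that changes $\epsilon$ into $-\epsilon$. In case (b) we take $Q_{2\epsilon_1}$. In case (c) we take the direct sum over all sectors of the operators $R_s$, or of their adjoints. Each of these has an invertible leading coefficient, and hence a finite-dimensional kernel.

ii) The multiplet is a sector $[s]_\ell$. For $s\geq1$, Theorem \ref{main-class} gives $\mathcal D([s]_\ell,[s]_\ell)=\CC[H]$, and $\mathcal D([s]_\ell,[s]_{-\ell})=0$ if $\ell\neq0$. The statement follows from \eqref{split}.
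\end{proof}

The operators $\Phi_s$ have the following spectral consequence.

\begin{cor}\label{spectrum}
Let $N\geq2$. Every eigenvalue of the unbiased Dicke Hamiltonian with $N-2$ qubits is an eigenvalue of the $N$-qubit Hamiltonian with the same $g,\Delta$ and biases $(\half,-\half,0,\dots,0)$, with at least the same multiplicity.
\end{cor}

\begin{proof}
Eigenfunctions are Schwartz functions, because the potential is $x^2/4$ plus a matrix polynomial of degree at most one. The operator $\Phi_s$ preserves the Schwartz space. It is injective there, since the $\omega$-component of $\Phi_s\psi$ is $-2\psi'$. The result follows from Proposition \ref{operators}, applied in each sector.
\end{proof}

\section{Explicit examples with two qubits}

We write out the algebra of conserved quantities of $H=H_\epsilon$ for $N=2$ and $\epsilon_1\neq\epsilon_2$. In this case there is a single sector. As before, $\tau$ exchanges the qubits.

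\subsection{The biases $(\frac12,0)$}
The operator
$$J=\Pi\Big(a^\dagger-a+(a^\dagger+a)\sigma_1^z+\frac\Delta g\,\sigma_1^x+4g\,\tau\Big)$$
satisfies $J^2=4H+2+\Delta^2/g^2+16g^2$, and the algebra is $\CC[J]$. The cases $(-\half,0)$ and $(0,\pm\half)$ are obtained by conjugating with $\Pi$ and $\tau$.

\subsection{The biases $(\frac12,-\frac12)$}
Up to a constant factor, $\Phi_0$ is
$$\Phi=a\,|{\uparrow\downarrow}\rangle+a^\dagger\,|{\downarrow\uparrow}\rangle+\frac{\Delta}{2g}\big(|{\downarrow\downarrow}\rangle-|{\uparrow\uparrow}\rangle\big),\qquad H\Phi=\Phi\,a^\dagger a .$$
Thus, for every $n\geq0$ and all $g,\Delta$, the vector $\Phi|n\rangle$ is an eigenvector of $H$ with eigenvalue $n$. The second-order operator $T=\Phi\Phi^*$ is conserved, and
$$T^2=\Big(2H+1+\frac{\Delta^2}{2g^2}\Big)T .$$
The algebra is free over $\CC[H]$, with basis $I$, $T$, $\Pi\tau$, $\Pi\tau T$.

\subsection{The remaining biases}
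If $\epsilon_1=-\epsilon_2\notin\{0,\pm\half\}$, the algebra is $\CC[H]\oplus\Pi\tau\,\CC[H]$. In all other cases with $\epsilon_1\neq\epsilon_2$, apart from those above and their images under $\tau$, it is $\CC[H]$. This includes the biases $(1,0)$, $(\frac32,0)$ and $(1,-\half)$, at which each qubit alone would have a generalized parity.

\begin{thebibliography}{99}

\bibitem{BP24} I. Bono Parisi and I. Pacharoni, \emph{Singular solutions of the matrix Bochner problem: the $N$-dimensional cases}, arXiv preprint (2024).

\bibitem{B11} D. Braak, \emph{Integrability of the Rabi model}, Phys. Rev. Lett. \textbf{107} (2011), 100401.

\bibitem{D54} R. H. Dicke, \emph{Coherence in spontaneous radiation processes}, Phys. Rev. \textbf{93} (1954), 99--110.

\bibitem{EB03} C. Emary and T. Brandes, \emph{Chaos and the quantum phase transition in the Dicke model}, Phys. Rev. E \textbf{67} (2003), 066203.

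\bibitem{KRW21} K. Kimoto, C. Reyes-Bustos and M. Wakayama, \emph{Determinant expressions of constraint polynomials and the spectrum of the asymmetric quantum Rabi model}, Int. Math. Res. Not. (2021), 9458--9544.

\bibitem{KD26} M. Kollar and A. Dutta, \emph{The hidden symmetry operators of the asymmetric quantum Rabi model and its two-photon and two-mode variants in closed form}, arXiv:2611.12859.

\bibitem{LTP23} Z.-F. Lei, J. Tian and J. Peng, \emph{Dark-state solution and hidden symmetries of the two-qubit multimode asymmetric quantum Rabi model}, arXiv preprint (2023).

\bibitem{LB15} Z.-M. Li and M. T. Batchelor, \emph{Algebraic equations for the exceptional eigenspectrum of the generalized Rabi model}, J. Phys. A \textbf{48} (2015), 454005.

\bibitem{L26} Z.-M. Li, Z.-C. Liu, L.-J. Li, X. Zou, J.-X. Fu, X. Lu and M. T. Batchelor, \emph{Revealing the hidden symmetry of the asymmetric quantum Rabi model}, arXiv:2611.28677.

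\bibitem{LLMB21} X. Lu, Z.-M. Li, V. V. Mangazeev and M. T. Batchelor, \emph{Hidden symmetry in the biased Dicke model}, J. Phys. A \textbf{54} (2021), 325202.

\bibitem{MBB21} V. V. Mangazeev, M. T. Batchelor and V. V. Bazhanov, \emph{The hidden symmetry of the asymmetric quantum Rabi model}, J. Phys. A \textbf{54} (2021), 12LT01.

\bibitem{RBW21} C. Reyes-Bustos, D. Braak and M. Wakayama, \emph{Remarks on the hidden symmetry of the asymmetric quantum Rabi model}, J. Phys. A \textbf{54} (2021), 285202.

\bibitem{RW26} C. Reyes-Bustos and M. Wakayama, \emph{Two-photon quantum Rabi models -- Spectral degeneracy and symmetries}, arXiv:2609.00750.

\bibitem{W17} M. Wakayama, \emph{Symmetry of asymmetric quantum Rabi models}, J. Phys. A \textbf{50} (2017), 174001.

\end{thebibliography}

\end{document}
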